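# A Short Proof of the Second-Order Asymptotics of Common-Message Broadcast Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trillingsgaard, Yang, Durisi, and Popovski found the second-order coding rate of the two-user common-message broadcast channel with feedback, for fixed-length codes (under a variance condition) and for variable-length codes. Their encoder adapts about $n^{1/3}$ times in $n$ channel uses, and their analysis rests on a stability estimate for a controlled random walk. We show that adapting once is enough. Both achievability results then follow from one lemma on sums of independent random variables. The remainder improves from $O(n^{1/3}\log n)$ to $O(n^{1/3}\log^{2/3}n)$, and the optimal input distribution need not be unique. Complete proofs of the converses are included.

**Index Terms:** Broadcast channel, common message, dispersion, feedback, variable-length codes.

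## I. Introduction

In a common-message discrete memoryless broadcast channel (CM-DMBC), one encoder sends the same message to two decoders through channels $W_1$ and $W_2$. With or without feedback, the capacity is
$$
C=\max_P\min_{k\in\{1,2\}}I(P,W_k).\tag{1}
$$
The benefit of feedback lies in how quickly $C$ can be approached at a fixed error probability $\epsilon$.

Without feedback, the problem is that of a compound channel, whose dispersion was found by Polyanskiy [1]. With feedback and a single decoder, fixed-length codes gain in the second-order term exactly when the capacity-achieving inputs have different information variances, assuming these are positive [2]. Variable-length codes remove the square-root term, even if feedback serves only to stop the transmission [3]. With two decoders, such stop feedback is in general insufficient [4].

Full feedback for the CM-DMBC was treated by Trillingsgaard, Yang, Durisi, and Popovski [5], extending their work on Z-channels [6]. Their main theorem [5, Th. 4] states that, for $\epsilon<1/2$ and under a variance condition, the largest size of a code of length $n$ satisfies
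$$
\log M^*_{\rm f}(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(2\epsilon)+O(n^{1/3}\log n).\tag{2}
$$
Here $V$ is the variance of a weighted average of the two information densities. The lower bound holds without the variance condition [5, Th. 5]. For variable-length codes of average length $L$, they proved [5, Ths. 8 and 10]
$$
\log M^*_{\rm vf}(L,\epsilon)=\frac{LC}{1-\epsilon}+O(L^{1/3}\log L).\tag{3}
$$

We know of no other proof of these results. The code behind (2) has about $n^{1/3}$ constant-composition blocks, selects one of five types for each, and conveys the selections with a second code. It is analyzed with a $\kappa\beta$ bound for compound channels, a stabilization lemma, martingale concentration, and Bolthausen's martingale central limit theorem [7]. The proof of (3) needs a further construction and a stopping-time analysis.

*Contributions.* We prove (2) and (3), with a slightly smaller remainder, using one random code made of two i.i.d. phases. The encoder consults the feedback only between the phases. None of the four tools just listed is needed, nor is the second code. Beyond elementary inequalities, we use only Hoeffding's inequality, Esseen's smoothing inequality and, for the variable-length converse, optional stopping.

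*Intuition.* After the first phase, the two information densities differ by about $\sqrt n$. Tilting the input distribution by $s/m$ for $m$ further symbols moves information of order $s$ from one decoder to the other. The tilt costs $O(s^2/m)$, and the new symbols add noise of order $\sqrt m$. For $s\approx\sqrt n$ and $m\approx n^{2/3}$, both losses are about $n^{1/3}$. One late correction therefore repairs the whole imbalance. The decoders are not told $s$. They try every value, at a cost of $O(\log n)$ nats.

For fixed-length codes, the encoder picks a decoder by a fair coin and chooses $s$ so that this decoder just reaches its threshold. The other decoder also succeeds whenever the weighted average is above the threshold. Each decoder thus fails with half the probability that the average falls short, which explains the $2\epsilon$ in (2). For variable-length codes, the encoder chooses $s$ to equalize the two densities.

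Several ingredients are borrowed. The weights, the steering by small tilts, the idea of favoring a random decoder, and the fixed-length converse argument come from [5]. A single feedback epoch was used, for a different purpose and one decoder, in [2, Th. 1]. Threshold decoding is classical [8], as is letting the encoder choose among several codewords per message [9]. Random stopping at time zero is taken from [3]. The new step is the single correction whose size is matched to the observed imbalance.

*Organization.* Section II describes the model. Sections III and IV treat fixed-length and variable-length codes, and Section V concludes. The appendices contain the remaining proofs.

*Notation.* Logarithms are natural, $h$ is the binary entropy function, $\Phi$ is the standard normal distribution function, and $Q=1-\Phi$. The index $k$ ranges over $\{1,2\}$, and $\langle u,v\rangle=\sum_xu(x)v(x)$. Implied constants do not depend on $n$ or $M$.

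## II. System Model

All alphabets are finite, and the channel law is $W_1(y_1|x)W_2(y_2|x)$. Write $I_k(P)=I(P,W_k)$ and $C_k=\max_PI_k(P)$. The information density
$$
\imath_{P,k}(x;y)=\log\frac{W_k(y|x)}{PW_k(y)}
$$
is extended additively to sequences. Fix a maximizer $P^*$ in (1), and put $q_k=P^*W_k$ and $\imath_k=\imath_{P^*,k}$. Let $D_k(x)$ and $\nu_k(x)$ be the mean and variance of $\imath_k(x;Y)$ for $Y\sim W_k(\cdot|x)$, and let $V_k=\langle P^*,\nu_k\rangle$. As in [5], we assume:

1. $P^*$ has full support.
2. $V_1,V_2>0$.
3. $C_1,C_2>C$.

Unlike [5], we do not require $P^*$ to be unique. Outputs with $q_k(y)=0$ never occur and are discarded. The following lemma is a version of [5, Lem. 1].

**Lemma 1.** *We have $I_1(P^*)=I_2(P^*)=C>0$. There are unique weights $\eta_1,\eta_2>0$ with $\eta_1+\eta_2=1$ such that*
$$
\eta_1D_1(x)+\eta_2D_2(x)=C\quad\text{for all }x.\tag{4}
$$
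*Set $a_1=\eta_2$ and $a_2=-\eta_1$. There is a vector $v$ with zero sum such that*
$$
I_k(P^*+tv)=C+a_kt+O(t^2)\quad\text{as }t\to0.\tag{5}
$$

*Proof.* If $I_1(P^*)>C$, then $I_2(P^*)=C<C_2$. A small step from $P^*$ toward a maximizer of $I_2$ raises $I_2$, by concavity, and keeps $I_1$ above $C$. This contradicts (1). Hence $I_1(P^*)=C$, and likewise $I_2(P^*)=C$.

For every $P$,
$$
I_k(P)=\langle P,D_k\rangle-D(PW_k\|q_k).\tag{6}
$$
Since $\langle P^*,D_k\rangle=C<C_k$, the function $D_k$ is not constant. It is nonnegative, so $C>0$. The divergence in (6) lies between zero and the corresponding $\chi^2$ divergence, which is quadratic in $P-P^*$. Thus, for every zero-sum $v$,
$$
I_k(P^*+tv)=C+t\langle v,D_k\rangle+O(t^2).
$$

On zero-sum vectors, the two functionals $v\mapsto\langle v,D_k\rangle$ are nonzero and, by (1), never both positive. They are therefore linearly dependent, with a negative ratio. So exactly one convex combination of them vanishes, and its weights are positive. This says that $\eta_1D_1+\eta_2D_2$ is constant, and averaging under $P^*$ gives (4). Finally, choose $v$ with $\langle v,D_1\rangle=\eta_2$. Then $\langle v,D_2\rangle=-\eta_1$. ∎

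The weight $\eta_1$ is the constant $\eta$ of [5]. Define
$$
\nu(x)=\eta_1^2\nu_1(x)+\eta_2^2\nu_2(x),\qquad V=\langle P^*,\nu\rangle=\eta_1^2V_1+\eta_2^2V_2.\tag{7}
$$
Fix $b$ such that $|\imath_{P,k}(x;y)|\le b$ whenever $P\ge P^*/2$ and $W_k(y|x)>0$. For any encoder, let
$$
A_{k,t}=\imath_k(X^t;Y_k^t),\qquad Z_t=\eta_1A_{1,t}+\eta_2A_{2,t}-tC.\tag{8}
$$
Given the past and $X_t=x$, the increment $Z_t-Z_{t-1}$ has mean zero, by (4), and variance $\nu(x)$. Hence $Z_t$ is a martingale, with increments bounded by $2b$.

**Definition 1.** An $(n,M,\epsilon)$ fixed-length feedback (FLF) code carries a message $J$ that is uniform on $\{1,\dots,M\}$. The input $X_i$ is a possibly randomized function of $(J,Y_1^{i-1},Y_2^{i-1})$. Decoder $k$ forms an estimate $\hat J_k$ from $Y_k^n$, and $\mathbb P[\hat J_k\ne J]\le\epsilon$ for each $k$.

**Definition 2.** An $(L,M,\epsilon)$ variable-length feedback (VLF) code uses a shared random variable $U$ that is independent of $J$ and takes at most three values. The input $X_i$ is a function of $(U,J,Y_1^{i-1},Y_2^{i-1})$. Decoder $k$ has a stopping time $\tau_k\ge0$ for the filtration generated by $(U,Y_k^i)$, and forms $\hat J_k$ from $(U,Y_k^{\tau_k})$. With $\tau=\max_k\tau_k$, we require $\mathbb E[\tau]\le L$ and $\mathbb P[\hat J_k\ne J]\le\epsilon$ for each $k$.

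The largest admissible values of $M$ are denoted by $M^*_{\rm f}(n,\epsilon)$ and $M^*_{\rm vf}(L,\epsilon)$.

## III. Fixed-Length Feedback Codes

We begin with a converse bound, then describe the random code, and then state the asymptotic result.

### A. Nonasymptotic converse

**Theorem 2** ([5, Th. 2])**.** *For every $(n,M,\epsilon)$ FLF code and every $\delta>0$,*
$$
\mathbb P[nC+Z_n\le\log M-\delta]\le2(\epsilon+e^{-\delta}).\tag{9}
$$

*Proof.* Let $\mathbb Q_k$ be the law obtained by running the same code while the outputs at decoder $k$ are drawn i.i.d. from $q_k$, regardless of the inputs. Then $d\mathbb P/d\mathbb Q_k=e^{A_{k,n}}$ and $\mathbb Q_k[\hat J_k=J]=1/M$. Therefore
$$
\mathbb P[A_{k,n}\le\log M-\delta]\le\epsilon+Me^{-\delta}\,\mathbb Q_k[\hat J_k=J]=\epsilon+e^{-\delta}.
$$
If the weighted average $nC+Z_n$ is at most $\log M-\delta$, then so is $A_{1,n}$ or $A_{2,n}$. The union bound gives (9). ∎

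### B. A two-phase random code

For large $n$, set
$$
w=\sqrt{n\log n},\quad r=n^{1/3}\log^{2/3}n,\quad m=\lceil w^2/r\rceil,\quad N=n-m.
$$
These choices give
$$
w=o(m),\qquad w^2/m\le r,\qquad\sqrt{m\log n}=O(r).\tag{10}
$$

Fix a constant $B>0$. For integers $|s|\le Bw$, let $P_s=P^*+(s/m)v$. For large $n$, each $P_s$ is a distribution with $P_s\ge P^*/2$. The codebook $\mathcal C$ contains, for each message $j$:

- a *head* $H_j$ of $N$ i.i.d. symbols from $P^*$;
- for each $s$, a *tail* $T_{j,s}$ of $2m$ i.i.d. symbols from $P_s$.

All these words are independent. The encoder sends $H_J$ and computes from the feedback
$$
\Delta_k=A_{k,N}-NC,\qquad\text{so that}\qquad\eta_1\Delta_1+\eta_2\Delta_2=Z_N.
$$
It also tosses a private fair coin $K\in\{1,2\}$. A *rule* maps $(\Delta_1,\Delta_2,K)$ to integers $\sigma$ and $\lambda$ with $|\sigma|\le Bw$ and $|\lambda-m|\le Bw$. The encoder then sends $T_{J,\sigma}$. The number $\lambda$ is the tail length after which it expects decoding to be possible.

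At time $N+\ell$, where $1\le\ell\le2m$, decoder $k$ can compute for all $j$ and $s$ the score
$$
S_k(j,s,\ell)=\imath_k(H_j;Y_k^N)+\sum_{i=1}^{\ell}\imath_{P_s,k}(T_{j,s,i};Y_{k,N+i}).\tag{11}
$$
It compares the scores with the threshold $\gamma=\log M+4\log n$.

**Lemma 3.** *There is a constant $c_0$, depending only on the channel and on $B$, with the following property. For all large $n$, every $M$, and every rule, there is an event $\mathcal F$ with $\mathbb P[\mathcal F]\le7/n^2$ outside which, for both $k$,*
$$
|\Delta_k|\le2bw,\tag{12}
$$
$$
S_k(j,s,\ell)<\gamma\quad\text{for all }j\ne J\text{ and all }s,\ell,\tag{13}
$$
$$
S_k(J,\sigma,\lambda)\ge(N+\lambda)C+\Delta_k+a_k\sigma-c_0r.\tag{14}
$$

*Proof.* See Appendix A. ∎

### C. Asymptotic analysis

The next theorem contains [5, Ths. 4 and 5].

**Theorem 4.** *Let $0<\epsilon<1/2$. Then*
$$
nC-\sqrt{nV}\,Q^{-1}(2\epsilon)-O(n^{1/3}\log^{2/3}n)\le\log M^*_{\rm f}(n,\epsilon)\le nC+O(\sqrt n).\tag{15}
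$$
*If, in addition,*
$$
\nu(x)=V\quad\text{for all }x,\tag{16}
$$
*then*
$$
\log M^*_{\rm f}(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(2\epsilon)+O(n^{1/3}\log^{2/3}n).\tag{17}
$$

*Proof.* The upper bounds are proved in Appendix B and the lower bound in Appendix C. ∎

### D. Antisymmetric CM-DMBCs

A stochastic matrix is weakly symmetric if its rows are permutations of one another and its column sums agree. Following [5], call a CM-DMBC *antisymmetric* if the inputs split into two equal halves and the common output alphabet splits into blocks such that:

- the submatrix of $W_1$ on each half and block is a nonnegative multiple of a weakly symmetric matrix;
- $W_2$ is $W_1$ with the two halves exchanged.

We recover the halving of the dispersion found in [5, Cor. 6].

**Corollary 5.** *For an antisymmetric CM-DMBC, $P^*$ may be taken uniform. If $V_1>0$ and $\min_kC_k>C$, then (17) holds for $0<\epsilon<1/2$ with $V=V_1/2$.*

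*Proof.* Compute $q_k$, $\imath_k$, $D_k$, and $\nu_k$ at the uniform distribution $P_{\rm u}$. The column sums show that $q_1=q_2$ and that this distribution is constant on each block. By the row condition, the law of $\imath_1(x;Y_1)$ given $X=x$ depends only on the half containing $x$, and $\imath_2(x;Y_2)$ has the law belonging to the other half. Hence
$$
D_1+D_2\equiv2I_1(P_{\rm u})=2I_2(P_{\rm u}),\qquad\nu_1+\nu_2\equiv2V_1=2V_2.
$$
By the identity (6), every $P$ satisfies $\min_kI_k(P)\le\frac12\langle P,D_1+D_2\rangle=I_1(P_{\rm u})$, so $P_{\rm u}$ is optimal. Then $\eta_1=\eta_2=1/2$ and $\nu\equiv V_1/2$, and Theorem 4 applies. ∎

## IV. Variable-Length Feedback Codes

### A. Nonasymptotic converse

**Theorem 6** ([5, Th. 8])**.** *If an $(L,M,\epsilon)$ VLF code exists and $0<\epsilon\le1-1/M$, then*
$$
(1-\epsilon)\log M\le LC+h(\epsilon).
$$

*Proof.* See Appendix D. ∎

### B. Asymptotic analysis

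The code of Section III-B, with a different rule, gives zero dispersion.

**Theorem 7.** *Let $0<\epsilon<1$. Then*
$$
\log M^*_{\rm vf}(L,\epsilon)=\frac{LC}{1-\epsilon}+O(L^{1/3}\log^{2/3}L).
$$

*Proof.* The upper bound follows from Theorem 6. The lower bound is proved in Appendix E. ∎

## V. Conclusion

The second-order gains found in [5] do not require the two information densities to stay close throughout the transmission. It suffices to correct them once, about $n^{2/3}$ symbols before the end. This reduces both achievability proofs to Lemma 3. We have not determined the true order of the remainders, nor the fixed-length second-order term when (16) fails.

## Appendix A: Proof of Lemma 3

By Hoeffding's inequality [10], a sum of $\ell$ independent variables in $[-b,b]$ exceeds its mean by $u$ or more with probability at most $e^{-u^2/(2\ell b^2)}$. The same holds for deviations below the mean. For $u=2b\sqrt{\ell\log n}$, the bound equals $n^{-2}$.

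*Proof of (12).* The variable $A_{k,N}$ is a sum of $N\le n$ i.i.d. terms with mean $C$. Counting both signs and both decoders, (12) fails with probability at most $4/n^2$.

*Proof of (13).* Condition on $J$ and let $j\ne J$. The encoder never looks at the words of message $j$, so they are independent of the outputs. Since $\sum_xP(x)e^{\imath_{P,k}(x;y)}=1$ for every $y$, we get $\mathbb E[e^{S_k(j,s,\ell)}]=1$. Markov's inequality gives
$$
\mathbb P[S_k(j,s,\ell)\ge\gamma]\le\frac1{Mn^4}.
$$
There are $O(wm)$ triples $(k,s,\ell)$, which is at most $n^2$ for large $n$. Thus (13) fails with probability at most $1/n^2$.

*Proof of (14).* Condition on $J$, $K$, $H_J$, and the first $N$ pairs of outputs. This fixes $\sigma$ and $\lambda$ and leaves the law of the tails unchanged. The first term of $S_k(J,\sigma,\lambda)$ in (11) equals $NC+\Delta_k$. The second is a sum of $\lambda\le2m$ i.i.d. terms in $[-b,b]$. By (5), its mean is
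$$
\lambda I_k(P_\sigma)=\lambda C+a_k\sigma+a_k\sigma\frac{\lambda-m}{m}+O\!\left(\frac{\lambda\sigma^2}{m^2}\right)=\lambda C+a_k\sigma+O\!\left(\frac{w^2}{m}\right).
$$
It falls more than $2b\sqrt{2m\log n}$ below this mean with probability at most $n^{-2}$. By (10), both losses are $O(r)$. Hence, for a suitable $c_0$, (14) fails for some $k$ with probability at most $2/n^2$.

Let $\mathcal F$ be the union of the three failure events. ∎

## Appendix B: Proof of Theorem 4 (Converse)

A crude normal approximation suffices. The rate in the next lemma is classical (see [7], [11]), and we include its short proof.

**Lemma 8.** *Let $Z_0=0,Z_1,\dots,Z_n$ be a martingale whose increments are bounded by $2b$ and have conditional variance $V>0$ given the past. Then*
$$
\sup_u\left|\mathbb P[Z_n\le u\sqrt{nV}]-\Phi(u)\right|=O(n^{-1/4}),
$$
*with a constant that depends only on $b$ and $V$.*

*Proof.* Let $\varphi_j$ be the characteristic function of $Z_j/\sqrt{nV}$. Fix $0<|t|\le\sqrt n$ and put $\rho=e^{-t^2/(2n)}$. Both $\rho$ and the conditional characteristic function of $(Z_j-Z_{j-1})/\sqrt{nV}$ at $t$ equal $1-t^2/(2n)+O(|t|^3n^{-3/2})$. Hence, for a constant $c$,
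$$
|\varphi_j(t)-\rho\varphi_{j-1}(t)|\le c|t|^3n^{-3/2}.
$$
Iterating, and using $1-\rho\ge t^2/(4n)$, we obtain
$$
|\varphi_n(t)-e^{-t^2/2}|\le\frac{c|t|^3n^{-3/2}}{1-\rho}\le\frac{4c|t|}{\sqrt n}.
$$
For every $T>0$, Esseen's smoothing inequality [12, Sec. XVI.3] bounds the supremum in the lemma by
$$
\frac1\pi\int_{-T}^{T}\frac{|\varphi_n(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.
$$
Take $T=n^{1/4}$. ∎

Consider an $(n,M,\epsilon)$ FLF code and put $u=\log M-\log n-nC$. Theorem 2 with $\delta=\log n$ gives
$$
\mathbb P[Z_n\le u]\le2\epsilon+2/n.
$$
If $u>0$, the left side is at least $1-4b^2n/u^2$, by Chebyshev's inequality. Since $2\epsilon<1$, it follows that $u\le O(\sqrt n)$. This is the upper bound in (15).

Under (16), Lemma 8 applies and yields $\Phi(u/\sqrt{nV})\le2\epsilon+O(n^{-1/4})$. Since $\Phi^{-1}$ is smooth near $2\epsilon$,
$$
\log M\le nC-\sqrt{nV}\,Q^{-1}(2\epsilon)+O(n^{1/4}).
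$$
This gives the upper bound in (17). ∎

*Remark.* Replacing Lemma 8 by Bolthausen's theorem, as in [5], sharpens this one-sided remainder to $O(\log n)$. Neither (2) nor (17) needs that refinement.

## Appendix C: Proof of Theorem 4 (Achievability)

*The code.* Let
$$
\theta=-\sqrt{NV}\,Q^{-1}(2\epsilon)-r,\qquad s^*=\frac{\theta-\Delta_K}{a_K}.
$$
The rule is $\lambda=m$, with $\sigma=\lfloor s^*\rfloor$ if (12) holds for both $k$, and $\sigma=0$ otherwise. Since $|\theta|\le w$ for large $n$, we may take $B=(2b+2)/\min_k\eta_k$. Set
$$
M=\left\lfloor n^{-4}\exp(nC+\theta-1-c_0r)\right\rfloor,
$$
so that $\gamma\le nC+\theta-1-c_0r$. Transmission ends at time $N+m=n$. Decoder $k$ outputs the smallest $j$ with $\max_sS_k(j,s,m)\ge\gamma$, or $1$ if there is none.

*The error event.* Put $z_k=\Delta_k+a_ks^*$. Since $\eta_1a_1+\eta_2a_2=0$,
$$
z_K=\theta,\qquad\eta_1z_1+\eta_2z_2=Z_N.
$$
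Hence $z_k\ge\theta$ whenever $K=k$ or $Z_N\ge\theta$. In that case, outside $\mathcal F$, (14) and $|a_k|\le1$ give
$$
S_k(J,\sigma,m)\ge nC+z_k-1-c_0r\ge\gamma,
$$
and decoder $k$ is correct by (13). The coin $K$ is independent of $(\mathcal C,Z_N)$, so
$$
\max_k\mathbb P[\hat J_k\ne J\mid\mathcal C]\le\mathbb P[\mathcal F\mid\mathcal C]+\tfrac12\mathbb P[Z_N<\theta\mid\mathcal C].\tag{18}
$$

*Choice of the codebook.* When the codebook is averaged out, $Z_N$ is a sum of $N$ bounded i.i.d. terms with mean zero and variance $\langle P^*,\nu\rangle=V$. This does not use (16). By Lemmas 3 and 8, the mean of the right side of (18) is at most
$$
\frac12Q\!\left(Q^{-1}(2\epsilon)+\frac r{\sqrt{NV}}\right)+O(n^{-1/4})\le\epsilon-\frac{c_1r}{\sqrt n}+O(n^{-1/4})
$$
for some $c_1>0$. For large $n$, this is less than $\epsilon$, because $r/\sqrt n\ge n^{-1/6}$. By (18), a single codebook therefore meets both error constraints.

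Finally, $\sqrt n-\sqrt N\le m/\sqrt n=O(r)$, so
$$
\log M=nC-\sqrt{nV}\,Q^{-1}(2\epsilon)+O(r).\qquad∎
$$

## Appendix D: Proof of Theorem 6

Define $\mathbb Q_k$ as in the proof of Theorem 2. Consider the countably many stopped histories $\omega=(U,J,Y_1^\tau,Y_2^\tau)$ of positive $\mathbb P$-probability. They are disjoint events, and $\mathbb P[\omega]/\mathbb Q_k[\omega]=e^{A_{k,\tau}}$.

Let $\epsilon_k\le\epsilon$ be the error probability of decoder $k$. The histories on which this decoder is correct have $\mathbb P$-mass $1-\epsilon_k$. Their $\mathbb Q_k$-mass is at most $1/M$, because under $\mathbb Q_k$ its observations are independent of $J$. The other histories have $\mathbb P$-mass $\epsilon_k$ and $\mathbb Q_k$-mass at most $1$. Since $|A_{k,\tau}|\le b\tau$ is integrable, the log-sum inequality applied to each of the two sets gives
$$
\mathbb E[A_{k,\tau}]\ge(1-\epsilon_k)\log M-h(\epsilon_k)\ge(1-\epsilon)\log M-h(\epsilon).
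$$
The last step holds because $x\log M+h(x)$ increases on $[0,1-1/M]$.

A martingale with bounded increments keeps its mean at any integrable stopping time [13, Th. 10.10]. Thus $\mathbb E[Z_\tau]=0$, that is,
$$
\eta_1\mathbb E[A_{1,\tau}]+\eta_2\mathbb E[A_{2,\tau}]=C\,\mathbb E[\tau]\le LC.
$$
The two displays together prove the theorem. ∎

## Appendix E: Proof of Theorem 7 (Achievability)

*The code.* If (12) holds for both $k$, use the rule
$$
\sigma=\lfloor\Delta_2-\Delta_1\rfloor,\qquad\lambda=\lceil m-Z_N/C\rceil.
$$
Otherwise, take $\sigma=0$ and $\lambda=m$. The coin is not used, and we may take $B=4b+2b/C+1$. Set
$$
M=\left\lfloor n^{-4}\exp(nC-1-c_0r)\right\rfloor.
$$
Decoder $k$ stops at the first time $N+\ell$ at which some score $S_k(j,s,\ell)$ is at least $\gamma$, and outputs the smallest such $j$. If this never happens, it stops at time $N+2m$ and outputs $1$.

*Errors and stopping times.* For both $k$, we have $\Delta_k+a_k(\Delta_2-\Delta_1)=Z_N$. Outside $\mathcal F$, (14) therefore gives
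$$
S_k(J,\sigma,\lambda)\ge(nC-Z_N)+(Z_N-1)-c_0r\ge\gamma.
$$
Together with (13), this shows that outside $\mathcal F$ both decoders are correct and
$$
\tau\le N+\lambda\le n+1-Z_N/C.
$$
We always have $\tau\le2n$ and $|Z_N|\le2bn$, and also $\mathbb E[Z_N]=0$. Hence, for large $n$,
$$
\mathbb E[\tau]\le n+1+O(n)\,\mathbb P[\mathcal F]\le n+2.
$$

*Choice of the codebook.* By Lemma 3, $\mathbb E[\tau]+n^2\mathbb P[\mathcal F]\le n+9$. Fix a codebook with
$$
\mathbb E[\tau\mid\mathcal C]+n^2\,\mathbb P[\mathcal F\mid\mathcal C]\le n+9.
$$
Its average length is at most $n+9$, and both of its error probabilities are at most $2/n$.

Now let $U$ be a shared bit with $\mathbb P[U=1]=\epsilon-2/n$. If $U=1$, both decoders stop at time zero and guess. Otherwise, they run the code above. Each error probability is then at most $\epsilon$, and for large $n$ the average length is at most
$$
(1-\epsilon+2/n)(n+9)\le(1-\epsilon)n+12.
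$$
Take $n=\lfloor(L-12)/(1-\epsilon)\rfloor$. Since $\log M=nC-O(r)$, the lower bound follows. ∎
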